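\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{\textbf{Stability at the boundary in the local Calder\'on problem by a cut-off and compactness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\textbf{Abstract.}
We give a short proof of the theorem of Alessandrini and Gaburro that the boundary values of a conductivity $A(x,a(x))$ on a Lipschitz domain depend in a Lipschitz way on the local Dirichlet-to-Neumann map. The proof uses the Dirichlet principle, one cut-off function and Rellich's theorem. It needs no special solutions and no elliptic regularity. It gives an explicit constant, requires continuity at one point only, and applies also to the local Neumann-to-Dirichlet map. A quantitative version yields H\"older stability of the derivatives at the boundary.\par}

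\section{Introduction.}

Let $\Omega\subset\mathbb R^n$ be a body with conductivity $\sigma$, a symmetric and uniformly positive definite matrix function. A voltage $g$ applied on $\partial\Omega$ induces the potential $u$ with trace $g$ which solves
\begin{equation}\label{eq}
\operatorname{div}(\sigma\nabla u)=0\qquad\text{in }\Omega.
\end{equation}
Given an open set $\Gamma\subset\partial\Omega$, the local Dirichlet-to-Neumann (D-N) map sends each $g$ supported in $\Gamma$ to the current $\sigma\nabla u\cdot\nu$ on $\Gamma$. The local Neumann-to-Dirichlet (N-D) map sends currents supported in $\Gamma$ to voltages on $\Gamma$. The local form of Calder\'on's problem \cite{C} asks what these maps reveal about $\sigma$.

Kohn and Vogelius \cite{KV} determined a smooth scalar conductivity and its derivatives at the boundary, using oscillating data whose energy concentrates near a point. Sylvester and Uhlmann \cite{SU} proved stability, and Alessandrini \cite{A} treated Lipschitz domains by means of singular solutions. Explicit oscillating data also underlie the local reconstructions of Brown \cite{B}, Nakamura and Tanuma \cite{NT}, and Kang and Yun \cite{KY}. Choulli \cite{Ch} reviews both methods.

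Alessandrini and Gaburro \cite{AG1,AG2} studied conductivities $\sigma(x)=A(x,a(x))$, where $A$ is known and increasing in its last variable, and the scalar function $a$ is unknown. The main theorem of \cite{AG2} is Lipschitz stability of the boundary values in terms of the local D-N map. For $a\in W^{1,p}$ it is proved there from the asymptotics of Green's functions on an enlarged domain. It is then extended to continuous $a$ by mollification and Meyers' estimate. The recent extensions to complex coefficients by Crosse and Gaburro \cite{CG1,CG2} also rest on singular solutions.

Both methods construct particular solutions and estimate them. Here we consider at once \emph{all} solutions whose data are supported near a given boundary point. If the stability estimate failed at that point, they would all satisfy $\|\nabla u\|_{L^2}\le C\|u\|_{L^2}$. Rellich's theorem forbids this, because they form a space of infinite dimension. This argument gives the following.

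\smallskip\noindent
(i) The main theorem of \cite{AG2} holds with an explicit constant, for all $n\ge2$, at each point of $\Gamma$ where the coefficients are continuous (Theorems \ref{lip} and \ref{point}).

\noindent
(ii) The same is true for the local N-D map (Theorem \ref{neu}).

\noindent
(iii) When compactness is replaced by a count of dimensions, one obtains uniqueness and H\"older stability for the derivatives, with a larger exponent than in \cite{AG2} (Theorems \ref{hol} and \ref{uni}; see Remark \ref{rem} for the hypotheses).
\smallskip

The ingredients are classical. Comparing energies of concentrated solutions is the idea of \cite{KV}, which is the closest antecedent of our proof. Inequality \eqref{mono} below is a cut-off form of the monotonicity inequality of Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{I}. Harrach and Ullrich \cite{HU} derive local uniqueness results from monotonicity and the localized potentials of \cite{G}, which rely on unique continuation. Monotonicity up to a compact error is used for the Helmholtz equation in \cite{HPS}. Identity \eqref{id} is the one behind the estimates of Caccioppoli and Agmon \cite{Ag}. In (iii) we obtain exponential decay from vanishing local averages, a device known in numerical analysis \cite{BH,MP}.

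Section \ref{results} contains the statements and Section \ref{cut} two elementary lemmas. The main theorem is proved in subsection \ref{pDN} and its N-D version in subsection \ref{pND}. Neither proof uses subsection \ref{pder}, which deals with the derivatives.

\section{Main results.}\label{results}

Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain with Lipschitz boundary, and $\Gamma\subset\partial\Omega$ is relatively open and non-empty. Symmetric matrices are ordered as quadratic forms and carry the operator norm. The following definitions are those of \cite{AG2}.

\begin{definition}\label{dlip}
The boundary is Lipschitz with constants $L,r,h$, where $h\ge Lr$, if each of its points is the origin of orthonormal coordinates $(x',x_n)$ with the following property. In the cylinder $\{|x'|<r,\ |x_n|<h\}$, the domain is given by $x_n>\varphi(x')$, where $\varphi$ is $L$-Lipschitz and $\varphi(0)=0$.
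\end{definition}

\begin{definition}
Fix $p>n$, $\lambda>1$ and $\mathcal E,\F>0$. A symmetric matrix function $A(x,t)$ belongs to $\mathcal H$ if $A,D_tA\in W^{1,p}(\Omega\times(\lambda^{-1},\lambda))$ and, almost everywhere,
\begin{gather}
\|A(\cdot,t)\|_{W^{1,p}(\Omega)}+\|D_tA(\cdot,t)\|_{W^{1,p}(\Omega)}\le\mathcal E,\label{H1}\\
\lambda^{-1}I\le A\le\lambda I,\qquad D_tA\ge\F I.\label{H2}
\end{gather}
\end{definition}

\begin{definition}
Let $\partial\Gamma$ be the boundary of $\Gamma$ in $\partial\Omega$. We set
\[
\Gamma_\rho=\{x\in\Gamma:\operatorname{dist}(x,\partial\Gamma)>\rho\},\qquad
U_\rho=\{x\in\mathbb R^n:\operatorname{dist}(x,\Gamma_\rho)<\rho/4\},
\]
for those $\rho>0$ for which $\Gamma_\rho\neq\emptyset$. Note that $\overline\Gamma_\rho\subset\Gamma$.
\end{definition}

Apart from ellipticity, we use only the following property of $\mathcal H$.

\begin{lemma}\label{lH}
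Each $A\in\mathcal H$ has a representative which is continuous on $\overline\Omega\times[\lambda^{-1},\lambda]$ and satisfies there
\begin{equation}\label{K}
\F(t-t')I\le A(x,t)-A(x,t')\le K(t-t')I\qquad\text{for }t\ge t'.
\end{equation}
The constant $K$ depends only on $n,p,L,r,h,\operatorname{diam}\Omega$ and $\mathcal E$.
\end{lemma}

\begin{proof}
By \eqref{H1}, $t\mapsto A(\cdot,t)$ is an $\mathcal E$-Lipschitz curve in $W^{1,p}(\Omega)$. Morrey's embedding $W^{1,p}(\Omega)\subset C(\overline\Omega)$ gives the continuity and the upper bound. The lower bound follows by integrating $D_tA\ge\F I$.
\end{proof}

From now on $A\in\mathcal H$, the functions $a,b:\Omega\to[\lambda^{-1},\lambda]$ are measurable, and
\[
\sigma_a(x)=A(x,a(x)),\qquad\sigma_b(x)=A(x,b(x)).
\]
By a \emph{conductivity} we mean any measurable symmetric $\sigma$ with $\lambda^{-1}I\le\sigma\le\lambda I$. A \emph{$\sigma$-solution} is a weak solution $u\in H^1(\Omega)$ of \eqref{eq}. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and
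\[
W_\sigma(v)=\int_\Omega\sigma\nabla v\cdot\nabla v.
\]
The space $H^{1/2}(\partial\Omega)$ carries the trace norm
\[
\|g\|_{1/2}^2=\min\{\|\nabla v\|^2+\|v\|^2:v\in H^1(\Omega),\ v|_{\partial\Omega}=g\},
\]
and $H^{-1/2}(\partial\Omega)$ carries the dual norm. The other usual norms change the constants below by a factor depending only on $n,L,r,h$ and $\operatorname{diam}\Omega$.

\subsection{The Dirichlet-to-Neumann map.}

Let $H^{1/2}_{co}(\Gamma)$ consist of the $g\in H^{1/2}(\partial\Omega)$ with $\operatorname{supp}g\subset\Gamma$.

\begin{definition}
The local D-N map $\Lambda^\Gamma_\sigma$, from $H^{1/2}_{co}(\Gamma)$ to its dual, is given by
$\langle\Lambda^\Gamma_\sigma g,\tilde g\rangle=\int_\Omega\sigma\nabla u\cdot\nabla\tilde u$,
where $u,\tilde u$ are the $\sigma$-solutions with traces $g,\tilde g$. The corresponding operator norm is $\|\cdot\|_*$.
\end{definition}

The main result has two forms, which contain \cite[Theorems 2.2 and 2.3]{AG2}.

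\begin{theorem}[Lipschitz stability]\label{lip}
If $a,b\in W^{1,p}(\Omega)$, then
\[
\sup_\Gamma|\sigma_a-\sigma_b|\le\frac K\F\,\|\Lambda^\Gamma_{\sigma_a}-\Lambda^\Gamma_{\sigma_b}\|_*.
\]
\end{theorem}

\begin{theorem}[Pointwise stability]\label{point}
If $a,b$ have limits $a(x^0),b(x^0)$ at a point $x^0\in\Gamma$, then
\[
|A(x^0,a(x^0))-A(x^0,b(x^0))|\le\frac K\F\,\|\Lambda^\Gamma_{\sigma_a}-\Lambda^\Gamma_{\sigma_b}\|_*.
\]
\end{theorem}

The constant is independent of $a$, $b$, $\Gamma$ and the distance from $x^0$ to $\partial\Gamma$. When $A=tI$ one can take $K=\F=1$. For the derivatives we have the following.

\begin{theorem}[H\"older stability of derivatives]\label{hol}
Let $k\ge1$, $0<\alpha<1$ and $\|a-b\|_{C^{k,\alpha}(\overline U_\rho)}\le E_k$. For every $0<\gamma<\alpha/(k+\alpha)$,
\[
\|D^k(a-b)\|_{L^\infty(\overline\Gamma_\rho)}\le C\,\|\Lambda^\Gamma_{\sigma_a}-\Lambda^\Gamma_{\sigma_b}\|_*^\gamma,
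\]
where $C$ depends only on $n,L,r,h,\rho,\lambda,K,\F,k,\alpha,\gamma,E_k$. If also $\|\sigma_a-\sigma_b\|_{C^{k,\alpha}(\overline U_\rho)}\le E_k$, the same estimate holds for $D^k(\sigma_a-\sigma_b)$.
\end{theorem}

\begin{theorem}[Uniqueness of derivatives]\label{uni}
Let $a-b\in C^k(\overline U_\rho)$ and $\Lambda^\Gamma_{\sigma_a}=\Lambda^\Gamma_{\sigma_b}$. At every $x^0\in\overline\Gamma_\rho$ we have $D^j(a-b)(x^0)=0$ for $j\le k$, and
\[
\sigma_a(x)-\sigma_b(x)=o(|x-x^0|^k)\qquad\text{as }\Omega\ni x\to x^0.
\]
In particular, if $\sigma_a-\sigma_b$ is of class $C^k$, its derivatives up to order $k$ vanish at $x^0$.
\end{theorem}

\begin{remark}\label{rem}
The exponent $\alpha\prod_{j=0}^k\frac{\alpha}{\alpha+j}$ of \cite[Theorem 2.4]{AG2} is an admissible $\gamma$. That theorem is stated for $D^k(\sigma_a-\sigma_b)$, with $C^{k,\alpha}$ bounds on $A$ and $a-b$ and with $W^{1,p}$ bounds on $a$ and $b$. A further hypothesis, such as the last one in Theorem \ref{hol}, is needed for this. Indeed, take $A=(1+t^2)(\lambda+\lambda^{-1})^{-1}I$, and let $a-b$ be a small non-zero constant. Then $D^k(\sigma_a-\sigma_b)$ is a fixed multiple of $D^kb$. This can be arbitrarily large at a point while $\|b\|_{W^{1,p}}$, $p<\infty$, and the D-N maps stay bounded.

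Our proof uses the bound on $\sigma_a-\sigma_b$ only in the balls $B_{\rho/4}(x^0)$. There it follows from the hypotheses of \cite{AG2} if $A$ is affine in $t$, or if $a$ and $b$ are each bounded in $C^{k,\alpha}$.
\end{remark}

\subsection{The Neumann-to-Dirichlet map.}

Let ${}_0H^{-1/2}(\Gamma)$ consist of the $\psi\in H^{-1/2}(\partial\Omega)$ supported in $\overline\Gamma$ with $\langle\psi,1\rangle=0$. A $\sigma$-solution $u$ has \emph{current} $\psi$ if
\begin{equation}\label{weakN}
\int_\Omega\sigma\nabla u\cdot\nabla\phi=\langle\psi,\phi\rangle\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Such a solution exists and is unique up to an additive constant.

\begin{definition}
The local N-D map $N^\Gamma_\sigma$, from ${}_0H^{-1/2}(\Gamma)$ to its dual, is given by $\langle N^\Gamma_\sigma\psi,\tilde\psi\rangle=\langle\tilde\psi,u\rangle$, where $u$ is a $\sigma$-solution with current $\psi$. The corresponding operator norm is $\|\cdot\|_{**}$.
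\end{definition}

The next statement contains \cite[Theorem 2.7]{AG2}.

\begin{theorem}\label{neu}
If $a,b$ have limits $a(x^0),b(x^0)$ at a point $x^0\in\Gamma$, then
\[
|A(x^0,a(x^0))-A(x^0,b(x^0))|\le\frac{\lambda^2K}\F\,\|N^\Gamma_{\sigma_a}-N^\Gamma_{\sigma_b}\|_{**}.
\]
\end{theorem}

\section{Cutting off solutions with data supported in $\Gamma$.}\label{cut}

We recall the two variational principles
\begin{align}
\langle\Lambda^\Gamma_\sigma g,g\rangle&=\min\{W_\sigma(v):v\in H^1(\Omega),\ v|_{\partial\Omega}=g\},\label{DP}\\
\langle N^\Gamma_\sigma\psi,\psi\rangle&=\max\{2\langle\psi,v\rangle-W_\sigma(v):v\in H^1(\Omega)\}.\label{NP}
\end{align}
Each follows by expanding $W_\sigma(v-u)\ge0$, where $u$ is the solution with the given data. In both cases the extremal value is $W_\sigma(u)$.

Let $\sigma_1,\sigma_2$ be conductivities, and write $W_j,\Lambda_j,N_j$ for $W_{\sigma_j},\Lambda^\Gamma_{\sigma_j},N^\Gamma_{\sigma_j}$.

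\begin{lemma}\label{lcut}
Let $u$ be a $\sigma_1$-solution and let $\chi$ be Lipschitz on $\overline\Omega$. Assume one of the following:
\begin{itemize}
\item[\rm(D)] $u$ has trace $g\in H^{1/2}_{co}(\Gamma)$, and $\chi g=g$;
\item[\rm(N)] $u$ has current $\psi\in L^2(\partial\Omega)\cap{}_0H^{-1/2}(\Gamma)$, and $\chi\psi=\psi$.
\end{itemize}
Set $v=\chi u$ and $R=\int_\Omega u^2\,\sigma_1\nabla\chi\cdot\nabla\chi$. Then
\begin{equation}\label{id}
W_1(v)=W_1(u)+R,
\end{equation}
so that $\|\nabla u\|\le\lambda\|\nabla v\|$. Moreover
\begin{equation}\label{mono}
\int_\Omega(\sigma_1-\sigma_2)\nabla v\cdot\nabla v\le R+
\begin{cases}
\langle(\Lambda_1-\Lambda_2)g,g\rangle&\text{in case \rm(D)},\\
\langle(N_2-N_1)\psi,\psi\rangle&\text{in case \rm(N)}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By the product rule,
\[
W_1(v)=W_1(u)+R+\int_\Omega\sigma_1\nabla u\cdot\nabla(\chi^2u-u).
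\]
The last integral vanishes in case (D) because $\chi^2u-u\in H^1_0(\Omega)$, and in case (N) by \eqref{weakN}. This proves \eqref{id}. Hence the left side of \eqref{mono} equals $R+W_1(u)-W_2(v)$.

In case (D), $W_1(u)=\langle\Lambda_1g,g\rangle$. Since $v$ has trace $g$, \eqref{DP} gives $W_2(v)\ge\langle\Lambda_2g,g\rangle$.

In case (N), $W_1(u)=\langle N_1\psi,\psi\rangle=\langle\psi,v\rangle$. So \eqref{NP} gives $\langle N_2\psi,\psi\rangle\ge\langle N_1\psi,\psi\rangle+W_1(u)-W_2(v)$.
\end{proof}

\begin{lemma}\label{lrel}
A linear subspace of $H^1(\Omega)$ on which $\|\nabla u\|\le C\|u\|$ has finite dimension.
\end{lemma}

\begin{proof}
Its unit ball for the $L^2$ norm is bounded in $H^1(\Omega)$. By Rellich's theorem, this ball is totally bounded in $L^2(\Omega)$. A normed space with a totally bounded unit ball has finite dimension.
\end{proof}

\section{Proofs of the main theorems.}

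\subsection{The D-N map.}\label{pDN}

\begin{proof}[Proof of Theorems \ref{lip} and \ref{point}]
Since $W^{1,p}(\Omega)\subset C(\overline\Omega)$, it is enough to prove Theorem \ref{point}. We may assume $a(x^0)\ge b(x^0)$. Put $\sigma_1=\sigma_a$, $\sigma_2=\sigma_b$ and $\eps=\|\Lambda_1-\Lambda_2\|_*$. By \eqref{K}, it suffices to show that
\[
\F\,(a(x^0)-b(x^0))\le\eps.
\]
Suppose not. By \eqref{K} there are $\delta>\eps$ and a ball $B$ centred at $x^0$, with $B\cap\partial\Omega\subset\Gamma$, such that
\begin{equation}\label{gap}
\sigma_1-\sigma_2\ge\delta I\qquad\text{in }B\cap\Omega.
\end{equation}
Fix $\chi\in C_c^\infty(B)$ equal to $1$ on a smaller concentric ball $B'$. Let $V$ be the space of $\sigma_1$-solutions whose trace is supported in $B'$. It has infinite dimension, because the trace can be prescribed freely.

Let $u\in V$ have trace $g$. The function $v=\chi u$ vanishes outside $B$ and also has trace $g$. So \eqref{gap} and \eqref{mono} give
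\[
\delta\|\nabla v\|^2\le\eps\|g\|_{1/2}^2+R\le\eps\|\nabla v\|^2+\eps\|v\|^2+R\le\eps\|\nabla v\|^2+C\|u\|^2,
\]
with $C$ independent of $u$. Therefore
\[
\|\nabla u\|^2\le\lambda^2\|\nabla v\|^2\le\frac{\lambda^2C}{\delta-\eps}\,\|u\|^2\qquad\text{for all }u\in V,
\]
which contradicts Lemma \ref{lrel}.
\end{proof}

\subsection{The N-D map.}\label{pND}

\begin{proof}[Proof of Theorem \ref{neu}]
Take $\sigma_1,\sigma_2$ as above and put $\eps=\|N_1-N_2\|_{**}$. If the estimate fails, then \eqref{gap} holds with some $\delta>\lambda^2\eps$. Choose $\chi$ and $B'$ as before. Let $V$ be the space of $\sigma_1$-solutions whose current is an $L^2$ function of mean zero supported in $B'$. Again $V$ has infinite dimension.

Let $u\in V$ have current $\psi$, and let $v=\chi u$. By \eqref{weakN}, the Cauchy--Schwarz inequality and \eqref{id},
\[
\|\psi\|_{-1/2}^2\le\lambda W_1(u)\le\lambda W_1(v)\le\lambda^2\|\nabla v\|^2.
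\]
Thus \eqref{mono} gives $(\delta-\lambda^2\eps)\|\nabla v\|^2\le R\le C\|u\|^2$. Since $\|\nabla u\|\le\lambda\|\nabla v\|$, this contradicts Lemma \ref{lrel}.
\end{proof}

\subsection{The derivatives.}\label{pder}

Fix $x^0\in\overline\Gamma_\rho$ and use the coordinates of Definition \ref{dlip}, so that $x^0=0$. Extend $\varphi$ to an $L$-Lipschitz function on $\mathbb R^{n-1}$, and set
\begin{gather*}
\tau(x)=x_n-\varphi(x'),\qquad d_z(x)=\max\{|x'-z'|_\infty,|\tau(x)|\},\\
Q_s(z)=\{x\in\Omega:d_z(x)<s\}.
\end{gather*}
Choose $s_0\in(0,1]$, depending only on $n,L,r,h,\rho$, so that $|x|<\min\{r,h,\rho/4\}$ on the set $\{d_0\le s_0\}$. This set lies in $U_\rho$. Its intersection with $\partial\Omega$ is connected, contains $0$ and misses $\partial\Gamma$, so it lies in $\Gamma$.

We call $Q_s(z)$ a \emph{box} if $z\in\partial\Omega$ and $d_0(z)+s\le s_0$. The change of variables $x\mapsto(x',\tau)$ is bi-Lipschitz and preserves volume. It maps a box onto $\{|x'-z'|_\infty<s\}\times(0,s)$.

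The box $Q_s(0)$ contains the ball with centre $se_n/2$ and radius $s/(2+2L)$. By scaling and the equivalence of norms in finite dimension, every polynomial $P$ of degree at most $k$ therefore satisfies
\begin{equation}\label{poly}
\sum_{j\le k}s^j|D^jP(0)|\le C(n,k,L)\sup_{Q_s(0)}|P|.
\end{equation}

We now allow the gap in \eqref{gap} to vanish at the boundary.

\begin{proposition}\label{quant}
Let $m\ge0$ be an integer and let $\delta,\eta\ge0$. Suppose that two conductivities satisfy $\|\Lambda_1-\Lambda_2\|_*\le\eps$ and
\[
\sigma_1-\sigma_2\ge\big(\delta(\tau/s)^m-\eta\big)I\qquad\text{in a box }Q=Q_s(z).
\]
Then, for every integer $\ell\ge1$,
\[
\delta\le C\ell^{n(m+1)}(\eps+\eta+e^{-\ell}),\qquad C=C(n,L,\lambda,m).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a solution.} Define
\[
\omega=\exp\big(\ell\min\{(3d_z/s-1)_+,1\}\big),\qquad\chi=\min\{(3-3d_z/s)_+,1\}.
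\]
Both functions equal $1$ where $d_z\le s/3$. In $\Omega\setminus Q$ we have $\omega=e^\ell$ and $\chi=0$. Also
\begin{equation}\label{grad}
|\nabla\omega|\le C\ell s^{-1}\omega,\qquad|\nabla\chi|\le Cs^{-1}e^{-\ell}\omega.
\end{equation}
Let $q$ be a positive integer, to be fixed below. In the variables $(x',\tau)$, divide $Q$ into $M=2^{n-1}(q\ell)^n$ cubes of side $s/(q\ell)$. Put $w=s/(9M)$. For $0\le i\le M$, let $z_i$ be the point of the graph of $\varphi$ with $z_i'=z'+2iwe_1$. The functions $G_i=(1-d_{z_i}/w)_+$ have non-overlapping supports, contained in $\{d_z\le s/3\}$.

The $\sigma_1$-solutions with the same trace as some $G=\sum c_iG_i$ form a space of dimension $M+1$. So there is one, $u\ne0$, such that $\omega u$ has mean zero on each of the $M$ cubes. Let $g$ be its trace.

\emph{Step 2: the cut-off error is small.} Poincar\'e's inequality on each cube gives
\begin{equation}\label{poin}
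\int_Q(\omega u)^2\le C\Big(\frac s{q\ell}\Big)^2W_1(\omega u).
\end{equation}
Apply \eqref{id} with $\omega$ in place of $\chi$. By \eqref{grad} and \eqref{poin},
\[
W_1(\omega u)\le W_1(u)+Cq^{-2}W_1(\omega u),
\]
with $C$ independent of $q$. Fix $q=q(n,L,\lambda)$ so that $Cq^{-2}\le1/2$. Then $W_1(\omega u)\le2W_1(u)$.

Now let $v=\chi u$ and $R$ be as in Lemma \ref{lcut}. By \eqref{grad}, \eqref{poin} and \eqref{id},
\[
R\le Ce^{-2\ell}W_1(u),\qquad W_1(u)\le W_1(v)\le CW_1(u).
\]
Since $v$ vanishes outside $Q$ and $s\le1$, integration in $\tau$ gives $\|v\|\le\|\nabla v\|$. Hence $0<\|g\|_{1/2}^2\le2\|\nabla v\|^2$, and \eqref{mono} yields
\begin{equation}\label{upper}
\delta J\le C(\eps+\eta+e^{-\ell})\|\nabla v\|^2,\qquad\text{where }J=\int_Q(\tau/s)^m|\nabla v|^2.
\end{equation}

\emph{Step 3: a lower bound for $J$.} By \eqref{DP} and the form of $G$,
\[
\|\nabla v\|^2\le CW_1(u)\le CW_1(G)\le Cw^{n-2}\sum c_i^2\le\frac{C_1}w\int g^2\,dx',
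\]
where we take $C_1\ge1$. Put $\beta=w/(4C_1)$. Write $g=-\int_0^s\partial_nv\,d\tau$, split this integral at $\tau=\beta$, and apply the Cauchy--Schwarz inequality to each part. We obtain
\[
4\beta\|\nabla v\|^2\le\int g^2\,dx'\le2\beta\|\nabla v\|^2+2s(s/\beta)^mJ.
\]
Thus $\|\nabla v\|^2\le(s/\beta)^{m+1}J$. Since $s/\beta=36C_1M\le C\ell^n$, the result follows from \eqref{upper}.
\end{proof}

Put $c=a-b$. By \eqref{K}, $\sigma_a-\sigma_b=cH$ with $\F I\le H\le KI$. So $|\sigma_a-\sigma_b|\le K|c|$ and, for $\zeta,\eta\ge0$,
\begin{equation}\label{transfer}
c(x)\ge\zeta-\eta\quad\Longrightarrow\quad\sigma_a(x)-\sigma_b(x)\ge(\F\zeta-K\eta)I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hol}]
Let $\eps$ be any positive upper bound for $\|\Lambda^\Gamma_{\sigma_a}-\Lambda^\Gamma_{\sigma_b}\|_*$, and put $s=\eps^{1/(k+\alpha)}$. We may assume $(k+2)s\le s_0$, since otherwise the a priori bound suffices. Set $\ell=\lceil\log(1/\eps)\rceil$. Let $P$ be the Taylor polynomial of $c$ of order $k$ at $0$, so that $|c-P|\le C\eps$ in $Q_{(k+2)s}(0)$. We claim that
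\begin{equation}\label{claim}
S:=\sum_{j\le k}s^j|D^jP(0)|\le C\ell^N\eps,\qquad N=n(k+1)^2(k+1)!.
\end{equation}
We may assume $S\ge\eps$. Put $\kappa=\eps/S\le1$ and, for $0\le m\le k$,
\[
\mu_m=\frac{s^m}S\max\{|\partial_n^mP(z)|:z\in\partial\Omega,\ d_0(z)\le(k+1-m)s\}.
\]
Let $z$ attain this maximum and let $0<\theta\le1$. Each point of the box $Q_{\theta s}(z)$ has the form $x=y+\tau e_n$, with $y\in\partial\Omega$ and $d_0(y)\le(k+2-m)s$. Expand $P(y+\tau e_n)$ in $\tau$ with Lagrange remainder of order $m$. Since $|D^{m+1}P|\le CSs^{-m-1}$ on a ball containing $Q_{(k+2)s}(0)$, we get
\[
\Big|c(x)-\partial_n^mP(z)\frac{\tau^m}{m!}\Big|\le CS\Big(\kappa+\sum_{j<m}\mu_j+\theta^{m+1}\Big)\qquad\text{in }Q_{\theta s}(z).
\]
Apply \eqref{transfer} and Proposition \ref{quant} in this box, with $\delta=\F S\theta^m\mu_m/m!$, exchanging $a$ and $b$ if $\partial_n^mP(z)<0$. As $e^{-\ell}\le\eps=\kappa S$, the result is
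\[
\theta^m\mu_m\le CT\Big(\kappa+\sum_{j<m}\mu_j+\theta^{m+1}\Big),\qquad T=\ell^{n(k+1)}.
\]
Choose $\theta=\theta_m:=\kappa^{1/(m+1)!}$. These numbers are non-decreasing, with $\theta_0=\kappa$ and $\theta_m^{m+1}=\theta_{m-1}$. Induction on $m$ therefore gives $\mu_m\le CT^{m+1}\theta_m$.

Expansion in $\tau$ also shows that $|P|\le S\sum_{m\le k}\mu_m$ in $Q_s(0)$. By \eqref{poly},
\[
1\le C\sum_{m\le k}\mu_m\le CT^{k+1}\kappa^{1/(k+1)!},
\]
which proves \eqref{claim}. Consequently
\[
|D^kc(0)|\le Ss^{-k}\le C\ell^N\eps^{\alpha/(k+\alpha)}\le C\eps^\gamma.
\]
Finally, $|\sigma_a-\sigma_b|\le K|c|\le C\ell^N\eps$ in $Q_s(0)$. Under the last hypothesis of the theorem, the Taylor polynomial of $\sigma_a-\sigma_b$ obeys the same bound there. Applying \eqref{poly} to its entries gives the estimate for $D^k(\sigma_a-\sigma_b)(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uni}]
We claim that $\partial_n^mc=0$ on $\Sigma=\{z\in\partial\Omega:d_0(z)<s_0\}$ for $0\le m\le k$. Otherwise take the least $m$ for which this fails. After exchanging $a$ and $b$ if necessary, $\partial_n^mc(z)>0$ at some $z\in\Sigma$. Taylor's formula in $\tau$ gives $c\ge\delta(\tau/s)^m$ in a small box $Q_s(z)$, with $\delta>0$. By \eqref{transfer} and Proposition \ref{quant} with $\eps=\eta=0$,
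\[
\F\delta\le C\ell^{n(m+1)}e^{-\ell}\qquad\text{for all }\ell,
\]
which is false for large $\ell$. This proves the claim.

Taylor's formula in $\tau$ now gives
\[
\sup_{Q_s(0)}|c|\le s^k\sup_{Q_s(0)}|\partial_n^kc|=o(s^k)\qquad\text{as }s\to0.
\]
Hence $\sup_{Q_s(0)}|\sigma_a-\sigma_b|=o(s^k)$ as well. By \eqref{poly}, a $C^k$ function with this decay has zero Taylor polynomial of order $k$ at $0$.
\end{proof}

\end{document}
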